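\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}

\title{Analytic almost disjoint families and sets of density zero.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\A}{{\cal A}}
\newcommand{\C}{{\cal C}}
\newcommand{\F}{{\cal F}}
\newcommand{\I}{{\cal I}}
\newcommand{\J}{{\cal J}}
\newcommand{\Q}{{\cal Q}}
\newcommand{\Z}{{\cal Z}}
\newcommand{\Fin}{{\rm Fin}}
\newcommand{\up}{\overline{\nu}}
\newcommand{\lo}{\underline{\nu}}
\newcommand{\ud}{\overline{d}}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\fin}{\hfill$\square$\bigskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}

\begin{document}

\maketitle

\noindent{\footnotesize {\bf Abstract.} We show that every analytic maximal almost disjoint family modulo the ideal of sets of density zero is countable. This answers a question of He, Luo and Zhang. The result holds for every density ideal, and it follows from a formula for the largest density of a set which is almost disjoint from all the members of the family. The only property of analytic sets that we use is the Ramsey property. We also show that the result fails for the null ideal of a suitable regular summability matrix.}

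\setcounter{section}{-1}
\section{Introduction.}

A theorem of Mathias [Ma] says that an infinite maximal almost disjoint (mad) family of subsets of $\omega$ is never analytic. Such a family can be co-analytic if $V=L$ [Mi], and there is none at all in Solovay's model [T] or under AD$^+$ [NN]. The same questions arise when the ideal $\Fin$ of finite sets is replaced by another Borel ideal. Haga, Schrittesser and T\"ornquist extended Mathias' theorem to the iterated Fubini products of $\Fin$ in [HST].

The ideal $\Z_0$ of sets of asymptotic density zero behaves differently, since it has countably infinite mad families (see [FS], where the uncountable ones are also studied). What can still be hoped for is that there are no other definable ones. He, Luo and Zhang, who study maximal objects by means of the Ramsey property, ask in Section 7 of [HLZ] whether there is an uncountable analytic $\Z_0$-mad family. They also ask, more generally, which analytic ideals admit such families, and how simple these families can be.

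We will see that there is no uncountable analytic $\Z_0$-mad family. In fact, an analytic almost disjoint family is maximal only for the obvious reason: finite unions of its members have lower density arbitrarily close to 1. The corresponding statement holds for every density ideal in the sense of Farah [F], hence for the logarithmic density and for all Erd\H os-Ulam ideals. It holds for projective families under projective determinacy, and for all families in Solovay's model. It fails for co-analytic families if $V=L$.

Modulo $\Fin$, a mad family is easy to use: every infinite set has an infinite subset contained in a single member. Modulo $\Z_0$, points have to be replaced by long intervals. Infinitely many members may then share the mass of a sequence of intervals, and of each of its subsequences. We deal with this in Section 2, by proving a selection theorem for an arbitrary bounded sequence of measures. The applications to densities are in Section 3.

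These applications use the fact that the measures defining the ideal can be taken with disjoint supports. In Section 4 we show that this is essential, by constructing a matrix summability ideal with a Borel mad family of size continuum. So the general question of [HLZ] is settled here for density ideals. We do not obtain a characterization valid for all analytic ideals.

\section{Notation and background.}

We refer to [Ke] for descriptive set theory. We identify ${\cal P}(\omega)$ with $2^\omega$, and $[x]^\omega$ is the set of infinite subsets of $x$. The proofs of the numbered statements of Sections 2 and 3 take place in ZF+DC.

Let $\I$ be an ideal on a countable set. A family $\A$ is {\it $\I$-almost disjoint} if $A\cap B\in\I$ whenever $A,B\in\A$ are distinct. We write $X\perp\A$ if $X\cap A\in\I$ for every $A\in\A$. The family $\A$ is {\it $\I$-mad} if it is $\I$-almost disjoint, none of its members is in $\I$, and every $X\perp\A$ is in $\I$. The letter $\F$, with or without an index, always denotes a finite, possibly empty, subfamily of $\A$, and we put
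$$R(\F):=\omega\setminus\bigcup\F .$$

Let $(I_n)$ be a sequence of pairwise disjoint finite subsets of $\omega$, and let $\mu_n$ be a finite measure concentrated on $I_n$. We put
$$\Vert X\Vert:=\limsup_n\mu_n(X),\qquad \Z_\mu:=\{X\subseteq\omega : \Vert X\Vert=0\}.$$
The ideals $\Z_\mu$ are the {\it density ideals}. The masses $\mu_n(I_n)$ need not be bounded. Replacing $\mu_n(\{k\})$ by $\min(\mu_n(\{k\}),1)$ does not change $\Z_\mu$, so we always assume that points have measure at most 1.

The upper density of $X$ is $\ud(X):=\limsup_n|X\cap[0,n)|/n$, and $\Z_0:=\{X:\ud(X)=0\}$. This is the density ideal given by the uniform probability measures on the intervals $[2^n,2^{n+1})$. More generally, every Erd\H os-Ulam ideal is a density ideal (see Section 1.13 of [F]).

A set ${\cal S}\subseteq[\omega]^\omega$ is {\it Ramsey} if there is $x\in[\omega]^\omega$ such that $[x]^\omega\subseteq{\cal S}$ or $[x]^\omega\cap{\cal S}=\emptyset$.

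\begin{fact}\label{ramsey}
(a) {\rm [Si]} Every analytic set is Ramsey.

\noindent (b) {\rm [HK]} Under projective determinacy, every projective set is Ramsey.

\noindent (c) {\rm [Ma]} In Solovay's model of ZF+DC, every subset of $[\omega]^\omega$ is Ramsey.
\end{fact}

\begin{defi}
A family $\A\subseteq{\cal P}(\omega)$ is {\rm tame} if, for every sequence of Borel sets $B_q\subseteq[\omega]^\omega\times{\cal P}(\omega)^q$, the following set is Ramsey:
$$\{x\in[\omega]^\omega:\exists q\in\omega\ \exists A_1,\dots,A_q\in\A\ \ (x,A_1,\dots,A_q)\in B_q\}.$$
\end{defi}

\begin{rem}\label{tame}
Every analytic family is tame. Under projective determinacy, every projective family is tame. In Solovay's model, every family is tame.
\end{rem}

Indeed, the set displayed above is ${\bf\Sigma}^1_n$ if $\A$ is, and Fact \ref{ramsey} applies.

\section{Bounded sequences of measures.}

In this section we fix a real $c$, a sequence $(\nu_n)$ of measures on $\omega$ with $\nu_n(\omega)\leq c$, and a family $\A\subseteq{\cal P}(\omega)$ such that
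$$\lim_n\nu_n(A\cap B)=0\quad\mbox{whenever $A,B\in\A$ are distinct.}\eqno(*)$$
Nothing is assumed about the supports of the measures. We put
$$r:=\inf_{\F}\ \limsup_n\ \nu_n(R(\F)).$$
So each finite subfamily leaves a mass at least $r$ uncovered, in the limit, along some subsequence. The point is to find one subsequence which works for all of $\A$.

\begin{thm}\label{select}
If $\A$ is tame, then there are integers $n_0<n_1<\cdots$ and sets $X_p\subseteq\omega$ such that

\smallskip
\noindent (i) $\liminf_p\nu_{n_p}(X_p)\geq r$,

\smallskip
\noindent (ii) $\lim_p\nu_{n_p}(X_p\cap A)=0$ for every $A\in\A$.
\end{thm}

We need three lemmas, none of which uses tameness. For $M\in[\omega]^\omega$ and $Y\subseteq\omega$, we put
$$\up_M(Y):=\limsup_{n\in M}\nu_n(Y),\qquad\lo_M(Y):=\liminf_{n\in M}\nu_n(Y).$$

\begin{defi}
The {\rm spectrum} of $M$ is $S(M):=\{A\in\A:\up_M(A)>0\}$. If $\C\subseteq\A$, we say that $M$ {\rm escapes} $\C$ if $\lo_M(R(\F))\geq r$ for every finite $\F\subseteq\C$.
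\end{defi}

If $N$ is infinite and $N\setminus M$ is finite, then $S(N)\subseteq S(M)$, and $N$ escapes every family that $M$ escapes.

\begin{lem}\label{countable}
Every $M\in[\omega]^\omega$ has an infinite subset whose spectrum is countable.
\end{lem}

\pf Fix $p\geq1$. We first find $N\in[M]^\omega$ such that $\{A\in\A:\up_N(A)>1/p\}$ is finite.

Suppose that $N\in[M]^\omega$, that $A_1,\dots,A_q\in\A$ are distinct, and that $\nu_n(A_l)>1/p$ for all $n\in N$ and $1\leq l\leq q$. For $n\in N$ we have
$$q/p\ \leq\ \sum_l\nu_n(A_l)\ \leq\ c+\sum_{l<m}\nu_n(A_l\cap A_m),$$
so $q\leq cp$ by $(*)$. We can therefore choose $N,A_1,\dots,A_q$ with $q\geq 0$ maximal. If another member $A$ satisfied $\up_N(A)>1/p$, then the infinite set $\{n\in N:\nu_n(A)>1/p\}$ would contradict this maximality. So $N$ is as required.

Doing this for $p=1,2,\dots$ in turn, we get infinite sets $M\supseteq N_1\supseteq N_2\supseteq\cdots$. Any infinite subset of $M$ which is almost contained in each $N_p$ has a countable spectrum.\fin

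\begin{lem}\label{escape}
Let $(N_i)$ be a sequence of infinite sets such that $N_i$ escapes $\bigcup_{l<i}S(N_l)$ for each $i$. Then, for every finite $\F\subseteq\A$, we have $\lo_{N_i}(R(\F))\geq r$ for all but finitely many $i$.
\end{lem}

\pf Put $\C_i:=\bigcup_{l<i}S(N_l)$. The sets $\C_{i+1}\setminus\C_i$ are pairwise disjoint, so $\F$ misses all but finitely many of them. Suppose that $\F$ misses $\C_{i+1}\setminus\C_i$. Then no member of $\F\setminus\C_i$ is in $S(N_i)$, and therefore
$$\lo_{N_i}(R(\F))\ \geq\ \lo_{N_i}(R(\F\cap\C_i))-\sum_{A\in\F\setminus\C_i}\up_{N_i}(A)\ =\ \lo_{N_i}(R(\F\cap\C_i))\ \geq\ r.$$
\fin

There is such a sequence $(N_i)$ in which all the spectra are countable. Indeed, assume that $N_l$ is constructed for $l<i$. Write the countable family $\bigcup_{l<i}S(N_l)$ as an increasing union of finite families $\F_p$. By the definition of $r$, there are $n_0<n_1<\cdots$ with $\nu_{n_p}(R(\F_p))>r-2^{-p}$. The set $\{n_p:p\in\omega\}$ escapes $\bigcup_p\F_p$, and Lemma \ref{countable} gives an infinite subset $N_i$ of it with a countable spectrum.

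We fix this sequence, and we let $k\mapsto e(i,k)$ be the increasing enumeration of $N_i$. Then $e(i,k)\geq k$ and, by Lemma \ref{escape},
$$\mbox{for each }\F,\quad\liminf_k\ \nu_{e(i,k)}(R(\F))\geq r\quad\mbox{for all but finitely many }i.\eqno(**)$$

If $x=\{x_0<x_1<\cdots\}$, we call the sets $\{x_{2j},x_{2j+1}\}$ the {\it pairs} of $x$, and we put
$$\widehat x:=\{e(x_{2j},x_{2j+1}):j\in\omega\}.$$
The idea of reading an infinite set as a sequence of positions in an array comes from the tilde operator of Schrittesser and T\"ornquist [ST]; coding operators are also used in [HLZ]. Here the entries of the array are indices of measures, and its rows are provided by Lemma \ref{escape}.

Since $e(i,k)\geq k$, any infinitely many pairs of $x$ give infinitely many elements of $\widehat x$. For the same reason, $x\mapsto\widehat x$ is continuous. We will use the following two properties.

\medskip
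\noindent (a) {\it If $N\in[\widehat x]^\omega$, then $N=\widehat y$ for some $y\in[x]^\omega$.}

\smallskip
Take for $y$ the union of the pairs $\{i<k\}$ of $x$ such that $e(i,k)\in N$.

\medskip
\noindent (b) {\it If $y_l\in[x]^\omega$ for each $l\in\omega$, then there is $z\in[x]^\omega$ such that $\widehat z\cap\widehat{y_l}$ is infinite for each $l$.}

\smallskip
Let $(l_j)$ list each integer infinitely often. Choose, for each $j$, a pair of $y_{l_j}$ lying entirely above the pairs chosen before, and let $z$ be the union of the chosen pairs.

\medskip
We now consider the set
$${\cal S}:=\{x\in[\omega]^\omega:\ \up_{\widehat x}(R(\F))<r\ \mbox{ for some finite }\F\subseteq\A\}.$$

\begin{lem}\label{codense}
There is no $x\in[\omega]^\omega$ such that $[x]^\omega\subseteq{\cal S}$.
\end{lem}

\pf Fix $x$. We construct, by induction on $l$, sets $y_l\in[x]^\omega$ such that
$$\begin{array}{ll}
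(1)&S(\widehat{y_l})\mbox{ is countable,}\\[2pt]
(2)&\widehat{y_l}\mbox{ escapes }\bigcup_{m<l}S(\widehat{y_m}).
\end{array}$$

Assume that this is done, and let $z$ be given by (b). Let $\F\subseteq\A$ be finite. By Lemma \ref{escape}, applied to the sequence $(\widehat{y_l})$, there is $l$ with $\lo_{\widehat{y_l}}(R(\F))\geq r$. As $\widehat z\cap\widehat{y_l}$ is infinite, we get $\up_{\widehat z}(R(\F))\geq r$. Thus $z\in[x]^\omega\setminus{\cal S}$.

It remains to carry out the construction. Assume that $y_m$ is constructed for $m<l$, and write $\bigcup_{m<l}S(\widehat{y_m})$ as an increasing union of finite families $\F_p$. By $(**)$, we can choose successively elements $i_0<k_0<i_1<k_1<\cdots$ of $x$ such that
$$\nu_{e(i_p,k_p)}(R(\F_p))>r-2^{-p}.$$
Let $y$ be the set of these elements. A finite subfamily of $\bigcup_p\F_p$ is contained in $\F_p$ for all large $p$, so $\widehat y$ escapes $\bigcup_p\F_p$. By Lemma \ref{countable} and (a), there is $y_l\in[y]^\omega$ such that $\widehat{y_l}\subseteq\widehat y$ and $S(\widehat{y_l})$ is countable.\fin

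\noindent{\bf Proof of Theorem \ref{select}.} For each $q$, the function
$$(x,A_1,\dots,A_q)\mapsto\up_{\widehat x}\big(\omega\setminus(A_1\cup\dots\cup A_q)\big)$$
is Borel. As $\A$ is tame, ${\cal S}$ is Ramsey. By Lemma \ref{codense}, there is $x$ with $[x]^\omega\cap{\cal S}=\emptyset$.

The set $\widehat x$ escapes the whole family $\A$. Otherwise there are $\F$ and $N\in[\widehat x]^\omega$ with $\up_N(R(\F))<r$. By (a), $N=\widehat y$ for some $y\in[x]^\omega$, and then $y\in{\cal S}$, which is impossible.

By Lemma \ref{countable}, there is $M\in[\widehat x]^\omega$ with a countable spectrum. Write $S(M)$ as an increasing union of finite families $\F_p$, and put $X_p:=R(\F_p)$. As $M$ escapes $\A$, there are $n_0<n_1<\cdots$ in $M$ with $\nu_{n_p}(X_p)>r-2^{-p}$. This gives (i).

Let $A\in\A$. If $A\in S(M)$, then $X_p\cap A$ is empty for all large $p$. If $A\notin S(M)$, then $\nu_{n_p}(A)$ tends to 0. This gives (ii).\fin

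\section{Density ideals.}

We now glue the sets $X_p$ together.

\begin{thm}\label{minimax}
Let $\Z_\mu$ be a density ideal, $\A$ a tame $\Z_\mu$-almost disjoint family, and $Y\subseteq\omega$. Then
$$\sup\{\Vert X\Vert:X\subseteq Y\mbox{ and }X\perp\A\}\ =\ \inf_\F\ \Vert Y\cap R(\F)\Vert .$$
If this quantity is finite, then the supremum is attained.
\end{thm}

\pf Call $\rho$ the right-hand side. If $X\subseteq Y$ and $X\perp\A$, then for each $\F$
$$\Vert X\Vert\leq\Vert Y\cap R(\F)\Vert+\sum_{A\in\F}\Vert X\cap A\Vert=\Vert Y\cap R(\F)\Vert ,$$
so $\Vert X\Vert\leq\rho$. The case $\rho=0$ follows. It is now enough, given a real $t$ with $0<t\leq\rho$, to find $X\subseteq Y$ with $X\perp\A$ and $\Vert X\Vert\geq t$.

Let $(m_j,E_j)_{j\in\omega}$ list without repetition all the pairs $(m,E)$ such that $E\subseteq Y\cap I_m$ and $\mu_m(E)\leq t+1$. Each $m$ occurs in at least one and in only finitely many of these pairs, so $m_j$ tends to infinity. Put
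$$\nu_j(Z):=\mu_{m_j}(Z\cap E_j).$$
These measures have mass at most $t+1$, and they satisfy $(*)$.

Let us check that the number $r$ of Section 2 is at least $t$. Fix $\F$ and $0<t'<t$. There are infinitely many $m$ with $\mu_m(Y\cap R(\F))>t'$. For such an $m$, let $E$ be a minimal subset of $Y\cap R(\F)\cap I_m$ with $\mu_m(E)>t'$. Points have measure at most 1, so $\mu_m(E)\leq t'+1$. Thus $(m,E)=(m_j,E_j)$ for some $j$, and $\nu_j(R(\F))>t'$. Hence $r\geq t$.

Theorem \ref{select} gives $j_0<j_1<\cdots$ and sets $X_p$. Passing to a subsequence, we may assume that the integers $m_{j_p}$ are strictly increasing. Put
$$X:=\bigcup_p\ X_p\cap E_{j_p}\ \subseteq\ Y.$$
The sets $I_m$ are pairwise disjoint. So, for every $Z\subseteq\omega$, the number $\mu_m(X\cap Z)$ is $\nu_{j_p}(X_p\cap Z)$ if $m=m_{j_p}$, and is 0 if $m$ is not of this form. With $Z=\omega$ we get $\Vert X\Vert\geq t$. With $Z\in\A$ we get $X\perp\A$.\fin

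\begin{cor}\label{main}
Let $\Z_\mu$ be a density ideal.

\smallskip
\noindent (a) A tame $\Z_\mu$-almost disjoint family $\A$ with no member in $\Z_\mu$ is $\Z_\mu$-mad if and only if $\inf_\F\Vert R(\F)\Vert=0$. In this case $\{A\in\A:\Vert A\Vert>\varepsilon\}$ is finite for each $\varepsilon>0$.

\smallskip
\noindent (b) Every analytic $\Z_\mu$-mad family is countable. In particular, there is no uncountable analytic $\Z_0$-mad family.

\smallskip
\noindent (c) Under projective determinacy, every projective $\Z_\mu$-mad family is countable. If every subset of $[\omega]^\omega$ is Ramsey, as in Solovay's model, then every $\Z_\mu$-mad family is countable.
\end{cor}

\pf (a) The equivalence is Theorem \ref{minimax} with $Y=\omega$. Choose $\F$ with $\Vert R(\F)\Vert\leq\varepsilon$. If $A\in\A\setminus\F$, then $A\setminus R(\F)\in\Z_\mu$, so $\Vert A\Vert\leq\varepsilon$.

\smallskip
\noindent (b), (c) By Remark \ref{tame}, the family is tame. Its members satisfy $\Vert A\Vert>0$, so it is a countable union of finite sets by (a).\fin

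The ideal $\Fin$ is the density ideal given by the Dirac measures, and for this ideal (a) contains Mathias' theorem. The link between the Ramsey property and ordinary mad families is studied in [ST] and [HLZ], and we claim nothing new in that case.

For $\Z_0$, the formula of Theorem \ref{minimax} also holds with the upper density itself in place of $\Vert\cdot\Vert$.

\begin{thm}\label{upper}
Let $\A$ be a tame, for instance analytic, $\Z_0$-almost disjoint family, and let $Y\subseteq\omega$. Then
$$\sup\{\ud(X):X\subseteq Y\mbox{ and }X\perp\A\}\ =\ \inf_\F\ \ud(Y\cap R(\F)).$$
\end{thm}

\pf Call $\rho$ the right-hand side. As before, the left-hand side is at most $\rho$. Let $0<\eta<1$. Put $\nu_0:=0$ and, for $n\geq1$,
$$\nu_n(Z):=\frac{|Z\cap Y\cap[\eta n,n)|}{n}.$$
These measures have mass at most 1, they satisfy $(*)$, and $r\geq\rho-\eta$. Let $(n_p)$ and $(X_p)$ be given by Theorem \ref{select}. Passing to a subsequence, we may assume that $0<n_p<\eta n_{p+1}$ and that $n_p/n_{p+1}$ tends to 0. Put
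$$X:=\bigcup_p\ X_p\cap Y\cap[\eta n_p,n_p).$$
Then $\ud(X)\geq\liminf_p\nu_{n_p}(X_p)\geq\rho-\eta$. If $A\in\A$, $p\geq1$ and $\eta n_p\leq m<\eta n_{p+1}$, then
$$\frac{|X\cap A\cap[0,m)|}{m}\ \leq\ \frac1\eta\Big(\frac{n_{p-1}}{n_p}+\nu_{n_p}(X_p\cap A)\Big),$$
which tends to 0 as $p$ tends to infinity. So $X\perp\A$. As $\eta$ is arbitrary, we are done.\fin

The following examples show the limits of these statements, already for $\Z_0$. For $M\subseteq\omega$, we put $M^*:=\bigcup_{n\in M}[2^n,2^{n+1})$. Note that if $X\notin\Z_0$, then there is an infinite set $N$ such that $X\cap M^*\notin\Z_0$ whenever $M\cap N$ is infinite. Indeed, take $N:=\{n:\mu_n(X)>\varepsilon\}$ with $\varepsilon$ small enough.

\medskip
\noindent - ``Countable'' cannot be replaced by ``finite'' in Corollary \ref{main}.(b). The sets $A_k:=\{2^k(2m+1):m\in\omega\}$ form a $\Z_0$-mad family, since the complement of $\bigcup_{k<q}A_k$ has density $2^{-q}$.

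\medskip
\noindent - ``Analytic'' cannot be replaced by ``co-analytic'' in ZFC. If $V=L$, then there is an infinite, hence uncountable, co-analytic $\Fin$-mad family ${\cal M}$ [Mi]. The family $\{M^*:M\in{\cal M}\}$ is $\Z_0$-mad and uncountable. It is co-analytic because $M\mapsto M^*$ is a homeomorphism of $2^\omega$ onto a closed set.

\medskip
\noindent - Almost disjointness cannot be dropped from Theorem \ref{minimax}. Take the Borel family $\A:=\{M^*:M\in\Z_0\}$. Every infinite set has an infinite subset in $\Z_0$, so $X\perp\A$ implies $X\in\Z_0$. But $\Vert R(\F)\Vert=1$ for each $\F$.

\section{Measures with overlapping supports.}

Theorem \ref{select} holds for arbitrary supports, so one may ask whether Corollary \ref{main} does too. The natural class to consider is that of the null ideals of non-negative regular summability matrices. The answer is negative.

\begin{thm}\label{matrix}
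There is a sequence $(\nu_j)$ of finitely supported probability measures on $\omega$, each integer being in only finitely many of the supports, such that the ideal $\J:=\{X:\lim_j\nu_j(X)=0\}$ has a Borel mad family of size continuum.
\end{thm}

In the construction, each piece of a member codes the preceding pieces, and maximality comes from Ramsey's theorem for pairs. Both ideas are borrowed from the Borel maximal eventually different family of Horowitz and Shelah [HS].

We first define the ideal. For $n\geq2$, let $D_n$ be the set of sequences of length $n$ of integers less than $n$, and put $\Omega_n:=2^{D_n}$. We work on the disjoint union $\Omega$ of the finite sets $\Omega_n$, which we identify with $\omega$.

Let $t$ be a sequence of length $l\leq n$ of integers less than $n$, and put $D_{n,t}:=\{u\in D_n:t\subseteq u\}$. A {\it cube} of $\Omega_n$, of {\it type} $t$ and {\it level} $l$, is a class of the equivalence relation ``agreeing outside $D_{n,t}$'' on $\Omega_n$. Such a cube has $2^{n^{n-l}}$ points, and it determines its type. We write $\Q$ for the countable set of all cubes, and $\lambda_Q$ for the uniform probability measure on the cube $Q$.

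If $t\subseteq t'$, then each cube of type $t$ is partitioned into cubes of type $t'$. So, for $m\leq l$, a cube $Q$ of type $t$ and level $l$ is contained in a unique cube of type $t|m$, which we call $Q^{[m]}$. If $t$ and $t'$ are incomparable, then $D_{n,t}$ and $D_{n,t'}$ are disjoint, so a cube of type $t$ and a cube of type $t'$ share at most one point. Consequently,
$$\mbox{if $Q$ has level $m$, $Q'$ has level $l\geq m$ and $|Q\cap Q'|\geq2$, then $Q=(Q')^{[m]}$.}\eqno(\dagger)$$

For a cube $Q$ of $\Omega_n$ of level $l$, we put
$$\nu_Q:=2^{-l}\lambda_Q+(1-2^{-l})\lambda_{\Omega_n}.$$
The sequence $(\nu_j)$ is obtained by listing $\Q$ without repetition. Each $\Omega_n$ has finitely many cubes, so the conditions on the supports hold.

\begin{lem}\label{ideal}
A set $X$ is not in $\J$ if and only if there are $l\in\omega$, $\varepsilon>0$ and infinitely many cubes $Q$ of level $l$ such that $\lambda_Q(X)\geq\varepsilon$. In particular, $X\in\J$ if $|X\cap\Omega_n|\leq1$ for all but finitely many $n$.
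\end{lem}

\pf If there are such cubes, then they satisfy $\nu_Q(X)\geq2^{-l}\varepsilon$, so $X\notin\J$.

Otherwise, for each fixed $l$, $\lambda_Q(X)$ tends to 0 along the cubes of level $l$. As $\Omega_n$ is a cube of level 0, $\lambda_{\Omega_n}(X)$ tends to 0, and so does $\nu_Q(X)$ along the cubes of any fixed level. The cubes $Q$ of $\Omega_n$ of level at least $l$ satisfy $\nu_Q(X)\leq2^{-l}+\lambda_{\Omega_n}(X)$. Hence $\limsup_j\nu_j(X)\leq2^{-l}$ for each $l$, and $X\in\J$.

The last assertion holds because, for fixed $l$, the size of the cubes of $\Omega_n$ of level $l$ tends to infinity with $n$.\fin

\noindent{\bf Proof of Theorem \ref{matrix}.} Fix an injection $\#:\Q^{<\omega}\to\omega$. We define two notions simultaneously, by induction on $l\geq1$. A finite or infinite sequence $(Q_j)$ of cubes of level $l$ is {\it admissible} if
$$\begin{array}{ll}
(i)&Q_j\subseteq\Omega_{n_j},\mbox{ where }n_0<n_1<\cdots,\\[2pt]
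(ii)&\mbox{the last entry of the type of $Q_j$ is }\#(Q_0,\dots,Q_{j-1}),\\[2pt]
(iii)&Q_j^{[m]}\mbox{ and }Q_k^{[m]}\mbox{ are not linked if $j<k$ and $1\leq m<l$.}
\end{array}$$
Two cubes of level $l$ are {\it linked} if they are distinct terms of a common admissible sequence.

An infinite sequence is admissible if and only if its finite initial segments are. By (ii), two admissible sequences with a common term agree up to and including that term. We put
$$\A:=\Big\{\bigcup_jQ_j\ :\ (Q_j)_{j\in\omega}\mbox{ is admissible}\Big\}.$$
By Lemma \ref{ideal}, no member of $\A$ is in $\J$.

Let us show that $\A$ is $\J$-almost disjoint. Let $(Q_j)$ and $(Q'_k)$ be distinct infinite admissible sequences, of levels $m\leq l$ respectively. By (i) and Lemma \ref{ideal}, it is enough to see that there are only finitely many $(j,k)$ with $|Q_j\cap Q'_k|\geq2$. By $(\dagger)$, such a pair satisfies $Q_j=(Q'_k)^{[m]}$. If $m=l$, this says that $Q_j=Q'_k$, and the two sequences have only finitely many common terms. If $m<l$, there is at most one such pair: any two of the cubes $Q_j$ are linked, whereas no two of the cubes $(Q'_k)^{[m]}$ are, by (iii).

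In particular, the map $(Q_j)\mapsto\bigcup_jQ_j$ is injective on the set of infinite admissible sequences. This set is closed in $\Q^\omega$, where $\Q$ is discrete, and the map is continuous by (i). So $\A$ is Borel, by the Lusin-Souslin theorem (15.1 in [Ke]). Every finite admissible sequence of level 1 has infinitely many admissible extensions by one term, so $\A$ has size continuum.

It remains to see that $\A$ is maximal. Let $X\notin\J$. By Lemma \ref{ideal}, there are $l$, $\varepsilon>0$, integers $n_0<n_1<\cdots$ and cubes $P_j$ of $\Omega_{n_j}$ of level $l$ with $\lambda_{P_j}(X)\geq\varepsilon$. By Ramsey's theorem we may assume that, for each $m$ with $1\leq m\leq l$, the cubes $P_j^{[m]}$ are either pairwise linked or pairwise not linked.

\medskip
\noindent{\bf First case.} There is $m$ with $1\leq m\leq l$ such that the cubes $P_j^{[m]}$ are pairwise linked.

\medskip
For each $j$, there is a unique finite admissible sequence $\sigma_j$ whose last term is $P_j^{[m]}$. As $P_j^{[m]}$ and $P_{j+1}^{[m]}$ are linked, $\sigma_j$ is a proper initial segment of $\sigma_{j+1}$. The union of the $\sigma_j$ is an infinite admissible sequence, and the corresponding member $A$ of $\A$ contains every $P_j$. Thus $\lambda_{P_j}(X\cap A)\geq\varepsilon$ for each $j$, and $X\cap A\notin\J$.

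\medskip
\noindent{\bf Second case.} There is no such $m$ (this includes the case $l=0$).

\medskip
We construct integers $j_0<j_1<\cdots$ and cubes $Q_p\subseteq P_{j_p}$ of level $l+1$. Assume that this is done below $p$, and put $k:=\#(Q_0,\dots,Q_{p-1})$. Choose $j_p$ above the previous indices with $n_{j_p}>\max(k,l)$, and let $t$ be the type of $P_{j_p}$. This cube is partitioned into cubes of type $t^\frown k$. By averaging, one of them, which we call $Q_p$, satisfies $\lambda_{Q_p}(X)\geq\varepsilon$.

The sequence $(Q_p)$ satisfies (i) and (ii). It satisfies (iii) because $Q_p^{[m]}=P_{j_p}^{[m]}$ for $m\leq l$. So $A:=\bigcup_pQ_p$ is in $\A$, and $X\cap A\notin\J$ by Lemma \ref{ideal}.\fin

Note that $\J=\{X:\lim_n\varphi_n(X)=0\}$, where $\varphi_n$ is the maximum of the measures $\nu_Q$ over the cubes $Q$ of $\Omega_n$. The submeasures $\varphi_n$ have pairwise disjoint finite supports. So Corollary \ref{main} also fails if the supports are kept disjoint and each measure $\mu_n$ is replaced by a maximum of finitely many measures.

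\section{References.}

\noindent [F]\ \ I. Farah, {\it Analytic quotients: theory of liftings for quotients over analytic ideals on the integers,} Mem. Amer. Math. Soc. 148 (2000), no. 702

\noindent [FS]\ \ B. Farkas and L. Soukup, {\it More on cardinal invariants of analytic P-ideals,} Comment. Math. Univ. Carolin. 50 (2009), 281-295

\noindent [HK]\ \ L. A. Harrington and A. S. Kechris, {\it On the determinacy of games on ordinals,} Ann. Math. Logic 20 (1981), 109-154

\noindent [HLZ]\ \ J. He, J. Luo and S. Zhang, {\it Ramsey property and pathological sets: almost disjointness, independence and other maximal objects,} arXiv:2604.26570 (2026)

\noindent [HS]\ \ H. Horowitz and S. Shelah, {\it A Borel maximal eventually different family,} Ann. Pure Appl. Logic 175 (2024)

\noindent [HST]\ \ K. Bakke Haga, D. Schrittesser and A. T\"ornquist, {\it Maximal almost disjoint families, determinacy, and forcing,} J. Math. Log. 22 (2022)

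\noindent [Ke]\ \ A. S. Kechris, {\it Classical descriptive set theory,} Springer-Verlag, 1995

\noindent [Ma]\ \ A. R. D. Mathias, {\it Happy families,} Ann. Math. Logic 12 (1977), 59-111

\noindent [Mi]\ \ A. W. Miller, {\it Infinite combinatorics and definability,} Ann. Pure Appl. Logic 41 (1989), 179-203

\noindent [NN]\ \ I. Neeman and Z. Norwood, {\it Happy and mad families in $L(\mathbb{R})$,} J. Symb. Log. 83 (2018), 572-597

\noindent [Si]\ \ J. Silver, {\it Every analytic set is Ramsey,} J. Symb. Log. 35 (1970), 60-64

\noindent [ST]\ \ D. Schrittesser and A. T\"ornquist, {\it The Ramsey property implies no mad families,} Proc. Natl. Acad. Sci. USA 116 (2019), 18883-18887

\noindent [T]\ \ A. T\"ornquist, {\it Definability and almost disjoint families,} Adv. Math. 330 (2018), 61-73

\end{document}
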